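\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frc}{\mathfrak c}
\newcommand{\fri}{\mathfrak i}
\newcommand{\frt}{\mathfrak t}
\newcommand{\tri}{\mathfrak{tri}}
\newcommand{\frosp}{\mathfrak{osp}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frpsl}{\mathfrak{psl}}
\newcommand{\frpgl}{\mathfrak{pgl}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\newcommand{\ep}{\epsilon}
\newcommand{\ed}{\,\text{---}\,}
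\newcommand{\ul}{\underline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The extended Freudenthal Magic Square and Euclidean lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunha and Elduque added eleven Lie superalgebras to Freudenthal's Magic
Square in characteristic $3$, and determined their structure one at a time.
One elementary argument is given here for all of them. Their roots are short
vectors of a positive definite lattice whose scalar product reduces modulo
$3$ to the invariant form. The classical theory of simple roots then yields
Cartan matrices, simplicity, and the even and odd parts.
\end{abstract}

\maketitle

\section{Introduction}

Freudenthal's Magic Square records the Lie algebras that Tits \cite{Tits}
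built from a composition algebra and a Jordan algebra. Barton and Sudbery
\cite{BS} and Landsberg and Manivel \cite{LM} recovered it from two
composition algebras and their triality algebras. Elduque \cite{E04} recast
this as a construction $\frg(S,S')$ on pairs of symmetric composition
algebras, which also makes sense in characteristic $3$. In that
characteristic the split algebras $S_1,S_2,S_4,S_8$ are joined by two
superalgebras, $S_{1,2}$ and $S_{4,2}$ \cite{She,EO}. Cunha and Elduque
\cite{CE} described the eleven new entries of the square that result
(Table~\ref{ta:main}).

\begin{table}[ht]
\[
\begin{array}{ll|l|l|l|r}
S&S'&\text{diagram}&\frg\subo&\frg\subuno&\dim\frg\subuno\\ \hline
S_1&S_{1,2}&4_2\ed3_3\ed2_1&\frsl_2\oplus\frsl_2&(k^2\otimes k^2)^{\oplus2}&8\\
S_2&S_{1,2}&\text{triangle on }2_1,2_2,3_3&\frpgl_3\oplus\frsl_2&M(\omega_1+\omega_2)\otimes k^2&14\\
S_4&S_{1,2}&2_3\ed2_2(3_4)\ed4_1&\frsp_6\oplus\frsl_2&M(\omega_2)\otimes k^2&26\\
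S_8&S_{1,2}&4_4\ed4_1\ed2_2\ed2_3\ed3_5&\mathfrak f_4\oplus\frsl_2&M(\omega_4)\otimes k^2&50\\
S_{1,2}&S_{1,2}&4_2\ed4_3\ed2_1\ed3_4&\frso_7&M(\omega_3)^{\oplus2}&16\\ \hline
S_1&S_{4,2}&2_2\ed1_1\ed3_3&\frsp_6&M(\omega_3)&14\\
S_2&S_{4,2}&4_5\ed4_2\ed3_3(4_1)\ed3_4&\frpgl_6&M(\omega_3)&20\\
S_4&S_{4,2}&4_1\ed4_5\ed4_2\ed3_4(4_3)\ed3_6&\frso_{12}&M(\omega_6)&32\\
S_8&S_{4,2}&4_6\ed4_3\ed4_4(4_2)\ed4_1\ed3_5\ed3_7&\mathfrak e_7&M(\omega_7)&56\\
S_{1,2}&S_{4,2}&3_4\ed2_2\ed1_1\ed3_3&\frsp_8&M(\omega_3)&40\\
S_{4,2}&S_{4,2}&3_6\ed3_4\ed4_2\ed3_3(4_1)\ed3_5&\frso_{13}&M(\omega_6)&64
\end{array}
\]
\caption{The eleven Lie superalgebras}\label{ta:main}
\end{table}

In the table, $M(\omega)$ is the irreducible module of highest weight
$\omega$, in Bourbaki's numbering. Each diagram encodes a symmetric integer
matrix $A$. The symbol $m_i$ is the node number $i$, with label $a_{ii}=m$,
and a node in parentheses is joined only to the node just before it. If $i$
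and $j$ are joined, then $a_{ij}=-2$ when one of their labels is $4$, and
$a_{ij}=-1$ otherwise. All other entries are $0$. Let $\tau$ be the set of
nodes with odd label. The purpose of this paper is a short proof of the
theorem of Cunha and Elduque:

\begin{theorem}\label{th:main}
Let $k$ be any field of characteristic $3$, let $(S,S')$ be a pair in
Table~\ref{ta:main}, and let $\frg=\frg(S,S')$.
\begin{enumerate}
\item[(i)] $\frg$ is a Lie superalgebra.
\item[(ii)] If $S=S_2$, then $\frg\cong\frg(A,\tau)/\frc$, and
$[\frg,\frg]$ is a simple ideal of codimension $1$. For $(S_1,S_{1,2})$ and
$(S_{1,2},S_{1,2})$, $\frg\cong\frg'(A,\tau)/\frc$ is simple. For the other
seven pairs, $\frg\cong\frg(A,\tau)$ is simple.
\item[(iii)] The even and odd parts of $\frg$ are those in
Table~\ref{ta:main}.
\item[(iv)] $\frg(S_1,S_{1,2})\cong\frpsl(2|2)$. The other ten entries have
no counterpart in characteristic $0$: no simple complex Lie superalgebra has
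a reductive even part of the same semisimple type and an odd part of the same
dimension.
\end{enumerate}
\end{theorem}

Here $\frg(A,\tau)$ is the contragredient Lie superalgebra of $A$ modulo $3$,
$\frg'(A,\tau)$ is its derived superalgebra, and $\frc$ is its center. After
renumbering the nodes and scaling the rows, the matrices become those of
\cite{CE}. One sign in the May 2006 preprint of \cite{CE} and one module
there need a small correction (Remark~\ref{re:corrections}).

The proof in \cite{CE} builds a model of each entry and applies one of
several recognition theorems. Generation by the proposed Chevalley
generators, the absence of ideals, and the irreducibility of the odd part
have to be checked in each model. Later work goes through tensor categories.
Kannan \cite{Kan} obtained these contragredient superalgebras, which also
occur in the classification \cite{BGL}, by semisimplifying exceptional Lie
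algebras. Daza-Garc\'\i a, Elduque and Sayin \cite{DES} obtained the
$\frg(S,S')$ by semisimplifying the last row of the classical square.
Angiono, Plavnik and Sanmarco \cite{APS} studied the root systems that
semisimplification produces.

The present proof needs neither the models nor the categories. It rests on
the congruence $-2\equiv1\pmod 3$, which allows the indefinite invariant form
of $\frg$ to be lifted to a \emph{positive definite} integral form on the
root lattice. The isotropic odd roots become vectors of norm $3$. Any two
distinct roots at an acute angle then satisfy
\[
\frg_\alpha=[\frg_\beta,[\frg_{-\beta},\frg_\alpha]]
\]
(Lemma~\ref{le:acute}). This identity replaces the verifications just
mentioned. What remains to be done pair by pair is to read off the simple
roots and their scalar products.

Some of the ingredients are borrowed. The tensor description of composition
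algebras and their weights comes from \cite{E07,CE}. The check of the Jacobi
identity follows the lines of \cite{E04} and of Evans \cite{Ev}, shortened by
the alternating $4$-form familiar from \cite{Ko99}. The arguments on simple
roots are the textbook ones \cite[\S10]{Hum}. Their use for more general sets
of Euclidean vectors, roots of superalgebras included, goes back to Kostant
\cite{Ko10} and to Dimitrov and Fioresi \cite{DF}. The step that appears to
be new is to match the Euclidean form with the bracket modulo $3$, together
with the grading of Lemma~\ref{le:special}, which brings two special entries
under the same argument.

Section 2 treats triality superalgebras and their weights, and Section 3
proves part (i). Section 4 contains the one recognition theorem that is
needed. Section 5 applies it to $\frg$ and to $\frg\subo$.

\section{Symmetric composition superalgebras}

All spaces are finite dimensional over a field $k$ of characteristic $\ne2$,
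except for the presented algebras and Verma modules used later. Multilinear
formulas are written as for even arguments, and a sign $(-1)^{|x||y|}$ is
understood whenever two symbols $x,y$ are transposed. Such formulas can be
checked in the Grassmann envelope, where no signs occur. The indices $i,j$ of
the three triality components run over $1,2,3$ modulo $3$.

A \emph{symmetric composition superalgebra} is a nonzero superalgebra $S$
with a nondegenerate even supersymmetric form $b$ such that
\[
b(xy,z)=b(x,yz),\qquad b(xy,zw)+b(zy,xw)=b(x,z)b(y,w).
\]
Since $b$ is nondegenerate, these conditions give
\begin{equation}\label{eq:comp}
(xy)z+(zy)x=b(x,z)y=x(yz)+z(yx).
\end{equation}
The \emph{triality superalgebra} $\tri(S)$ consists of the triples
$d=(d_1,d_2,d_3)\in\frosp(S,b)^3$ with
\[
d_i(zw)=d_{i+1}(z)w+z\,d_{i+2}(w).
\]
As $b(x,zw)$ is cyclically symmetric, it is enough to require this for one
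$i$. It is convenient to take three copies $S^1,S^2,S^3$ of $S$, to let $d_i$
act on $S^i$, and to read the product as a map
$S^i\times S^{i+1}\to S^{i+2}$. For $x,y\in S^i$, let $t=t^i_{x,y}$ be the
triple
\begin{equation}\label{eq:t}
t_iz=b(x,z)y-b(y,z)x,\quad
t_{i+1}z=\tfrac12b(x,y)z-(yz)x,\quad
t_{i+2}z=\tfrac12b(x,y)z-x(zy).
\end{equation}
Denote by $\frt(S)$ the span of all these triples.

\begin{lemma}\label{le:kappa}
The triple $t^i_{x,y}$ is skew in $x,y$, and $\frt(S)$ is an ideal of
$\tri(S)$. The formula $\kappa(d,t^i_{x,y})=b(d_ix,y)$ defines a
nondegenerate supersymmetric invariant form on $\frt(S)$.
\end{lemma}

\begin{proof}
By \eqref{eq:comp},
\begin{equation}\label{eq:pair}
b(t_{i+1}z,w)=\tfrac12\bigl(b(xz,yw)-b(yz,xw)\bigr),\qquad
b(t_{i+2}z,w)=\tfrac12\bigl(b(zx,wy)-b(zy,wx)\bigr).
\end{equation}
So the components of $t$ are skew in $x,y$ and lie in $\frosp(S,b)$. Again by
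\eqref{eq:comp},
\[
((yz)x)w=b(y,zw)x-(wx)(yz),\qquad
z(x(wy))=b(x,y)zw-b(x,zw)y+(wx)(yz).
\]
Adding these gives $t_{i+1}(z)w+z\,t_{i+2}(w)=t_i(zw)$, so $t\in\tri(S)$. Any
$d\in\tri(S)$ preserves the forms and products in \eqref{eq:t}, whence
\begin{equation}\label{eq:equiv}
[d,t^i_{x,y}]=t^i_{d_ix,y}+t^i_{x,d_iy}.
\end{equation}

Next, $b\bigl((t^i_{x,y})_jz,w\bigr)=b\bigl((t^j_{z,w})_ix,y\bigr)$. This is
clear for $j=i$, and it is \eqref{eq:pair} for $j\ne i$. Hence $\kappa$ is
well defined and supersymmetric. It is invariant by \eqref{eq:equiv}. An
element $d$ of its radical has $d_i=0$ for all $i$.
\end{proof}

For the rest of this section the characteristic is $3$. Let $V$ be a plane
with a symplectic form $\langle\cdot|\cdot\rangle$. The six \emph{split}
symmetric composition superalgebras are the following (see
\cite{EO,E07,CE}).
\begin{itemize}
\item $S_{1,2}=k1\oplus V$ with $V$ odd, and $S_1=k1$. Here $1\cdot1=1$,
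$1v=v1=-v$, $uv=\langle u|v\rangle1$, $b(1,1)=2$ and
$b(u,v)=\langle u|v\rangle$.
\item $S_2=ke^+\oplus ke^-$, with $e^\pm e^\pm=e^\mp$, $e^\pm e^\mp=0$,
$b(e^\pm,e^\pm)=0$ and $b(e^+,e^-)=1$.
\item $S_4$, $S_8$ and $S_{4,2}$ are $(V\otimes V)\oplus(V\otimes W)$, with
$W=0$, $V$ and $k$ respectively. In the last case the second summand is odd
and $\langle w|w'\rangle=ww'$. The form $b$ is the tensor product of the
given forms on each summand, and, with no further signs,
\begin{gather*}
(x\otimes y)(z\otimes t)=\langle y|z\rangle\,t\otimes x,\qquad
(u\otimes w)(v\otimes w')=-\langle w|w'\rangle\,u\otimes v,\\
(u\otimes w)(x\otimes y)=\langle y|u\rangle\,x\otimes w=-(y\otimes x)(u\otimes w).
\end{gather*}
\end{itemize}

Let $\ep,\ep_1,\dots,\ep_4$ be orthonormal vectors. Let
$\delta_1,\delta_2,\delta_3$ be vectors of norm $(\delta_i,\delta_i)=2$ with
sum $0$, so that $(\delta_i,\delta_j)=-1$ for $i\ne j$. Write $V_a$ for $V$
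with a symplectic basis of degrees $\pm\ep_a$. Grade the three copies of $S$
as follows.
\begin{itemize}
\item For $S_1$ and $S_{1,2}$, the element $1$ has degree $0$, and a
symplectic basis of $V$ has degrees $\pm\ep$.
\item For $S_2$, the element $e^\pm\in S^i$ has degree $\pm\delta_i$.
\item Otherwise $S^i=(V_{i+1}\otimes V_{i+2})\oplus(V_i\otimes W)$, where
$W=V_4$ for $S_8$, and $W$ has degree $0$ for $S_{4,2}$.
\end{itemize}
The forms and the products $S^i\times S^{i+1}\to S^{i+2}$ preserve degrees.
In the third case this is because they only contract factors with equal
index. So $\tri(S)$ is graded by the lattice $\Lambda_S$ generated by those
of the vectors $\ep,\ep_a,\delta_i$ that occur, and $\kappa$ has degree $0$.
The set $\Omega_i$ of degrees of $S^i$ is shown in Table~\ref{ta:weights}.
Each degree has multiplicity one, and its parity is that of its norm.

\begin{table}[ht]
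\[
\begin{array}{l|l|l}
&\Omega_i&\Delta\\ \hline
S_1&0&\\
S_2&\pm\delta_i&\\
S_4&\pm\ep_{i+1}\pm\ep_{i+2}&\pm2\ep_a\ (a\le3)\\
S_8&\pm\ep_{i+1}\pm\ep_{i+2},\ \pm\ep_i\pm\ep_4&\pm2\ep_a\ (a\le4),\ \pm\ep_1\pm\ep_2\pm\ep_3\pm\ep_4\\
S_{1,2}&0,\ \pm\ep&\pm2\ep,\ \pm\ep\\
S_{4,2}&\pm\ep_{i+1}\pm\ep_{i+2},\ \pm\ep_i&\pm2\ep_a\ (a\le3),\ \pm\ep_1\pm\ep_2\pm\ep_3
\end{array}
\]
\caption{Degrees in $S^i$ and in $\tri(S)$}\label{ta:weights}
\end{table}

The space $\frh_S=\Hom(\Lambda_S,k)$ embeds in $\tri(S)$: an element $H$ acts
in degree $\mu$ by its value at $\mu$, which is written $\mu(H)$. For any
vector $\lambda$ of an integral lattice, define $H_\lambda$ by
\[
\mu(H_\lambda)=(\lambda,\mu)\bmod 3.
\]

\begin{proposition}\label{pr:tri}
Let $S$ be split.
\begin{enumerate}
\item[(a)] The degree zero part of $\tri(S)$ is $\frh_S$. The other degrees
have multiplicity one and form the set $\Delta$ of Table~\ref{ta:weights}.
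Moreover $\frt(S)=\tri(S)$, except that $\frt(S_2)$ is a line in the plane
$\tri(S_2)=\frh_{S_2}$.
\item[(b)] For $\lambda\in\Lambda_S$, the element $H_\lambda$ lies in
$\frt(S)$, and $\kappa(H,H_\lambda)=\lambda(H)$ for all
$H\in\frh_S\cap\frt(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:t}, each projection $d\mapsto d_i$ maps $\frt(S)$ onto
$\frosp(S,b)$. Let $K=\{d\in\tri(S):d_1=0\}$, so that $d_2(x)y=-x\,d_3(y)$
for $d\in K$. Fix an even $e$ with $b(e,e)\ne0$. By \eqref{eq:comp}, both
multiplications by $e$ are bijective. Hence $d_2(e)=0$ forces $d_3=0$, and
then $d_2=0$. Thus $d\mapsto d_2(e)$ embeds $K$ in $e^\perp$, and
\[
\dim\tri(S)\le\dim\frosp(S,b)+\dim S-1.
\]

For $S_8$, $S_{4,2}$ and $S_{1,2}$, the superalgebra $\frosp(S,b)$ is
$\frso_8$, $\frosp(4|2)$ or $\frosp(1|2)$. It is simple, and its dimension
exceeds $\dim S$. Since $d\mapsto d_2$ embeds $K$ in it as an ideal, $K=0$.
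So $\tri(S)=\frt(S)\cong\frosp(S,b)$, whose degrees are those listed.

For $S_1$, $S_2$ and $S_4$ the bound is $0$, $2$ and $9$. It is attained by
$0$, $\frh_{S_2}$ and $\frsp(V_1)\oplus\frsp(V_2)\oplus\frsp(V_3)$. No proper
ideal of the last algebra maps onto $\frso(S^i)$ for every $i$. For $S_2$,
\eqref{eq:t} shows that every component of $t^i_{e^+,e^-}$ is
$e^\pm\mapsto\mp e^\pm$, whatever $i$ is.

(b) Define $K_\lambda\in\frh_S\cap\frt(S)$ by
$\kappa(H,K_\lambda)=\lambda(H)$ for all $H$ in that space. Then
$\mu(K_\lambda)=\kappa(K_\lambda,K_\mu)$ is a symmetric biadditive form on
$\Lambda_S$. It must be shown to equal $(\lambda,\mu)$ modulo $3$.

Let $0\ne\lambda\in\Omega_i$, and take $x,y\in S^i$ of degrees
$\lambda,-\lambda$ with $b(x,y)=1$. Then $K_\lambda=t^i_{x,y}$ by the
definition of $\kappa$. This element kills the vectors of $S^i$ of degree
$\mu\ne\pm\lambda$, and all such $\mu$ are orthogonal to $\lambda$. It
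multiplies $x$ by $-b(y,x)$. This scalar is $-1=2$ if $x$ is even and $1$ if
$x$ is odd, so it is $(\lambda,\lambda)$ in both cases.

The two forms therefore agree on each sublattice $\bZ\Omega_i$. This is
enough. For $S_2$, a symmetric form is determined by its three values at
$(\delta_i,\delta_i)$. In the other cases, the doubles of any two of the
orthonormal generators lie in a common $\bZ\Omega_i$.
\end{proof}

\section{The extended Freudenthal Magic Square}

Let $S,S'$ be any symmetric composition superalgebras, in any characteristic
$\ne2$. Objects attached to $S'$ carry a prime. Put $E=S\otimes S'$, with the
tensor product multiplication, and
\[
\frg=\frg(S,S')=\tri(S)\oplus\tri(S')\oplus\iota_1(E)\oplus\iota_2(E)\oplus\iota_3(E),
\]
where $\iota_i(E)=S^i\otimes S'^i$. The bracket is superanticommutative. It
extends that of $\tri(S)\oplus\tri(S')$ and the natural action of this
superalgebra on each $\iota_i(E)$, and it satisfies
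\begin{gather*}
[\iota_i(z),\iota_{i+1}(w)]=\iota_{i+2}(zw),\\
[\iota_i(x\otimes x'),\iota_i(y\otimes y')]=b'(x',y')\,t^i_{x,y}+b(x,y)\,t'^i_{x',y'}.
\end{gather*}

Let $\frg^\circ=\frt(S)\oplus\frt(S')\oplus\bigoplus_i\iota_i(E)$. Let $B$ be
the orthogonal sum of $\kappa$, $\kappa'$ and three copies of $b\otimes b'$.
It is a nondegenerate form on $\frg^\circ$, and it is invariant, that is,
$B([X,Y],Z)$ is alternating. Indeed, only three kinds of triples contribute.
Inside $\frt(S)\oplus\frt(S')$ the claim is Lemma~\ref{le:kappa}. For one
argument there and two in $\iota_i(E)$, it is the definition of $\kappa$ and
$\kappa'$. For one argument in each $\iota_i(E)$, it is the cyclic symmetry
of $b(xy,z)$ and $b'(x'y',z')$.

\begin{theorem}\label{th:Lie}
$\frg(S,S')$ is a Lie superalgebra.
\end{theorem}

\begin{proof}
Let $J(X,Y,Z)$ be the cyclic sum of $[[X,Y],Z]$. By \eqref{eq:equiv}, the
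elements of $\tri(S)\oplus\tri(S')$ act as derivations, so $J$ vanishes when
one argument lies there. On $\frg^\circ$ the $4$-form
\[
B(J(X,Y,Z),U)=B([X,Y],[Z,U])+B([Y,Z],[X,U])+B([Z,X],[Y,U])
\]
is alternating. If there is one argument of $J$ in each $\iota_i(E)$, the
value lies in $\frt(S)\oplus\frt(S')$ and is orthogonal to that space, so it
is $0$. In the same way, the case of arguments in
$\iota_i(E),\iota_i(E),\iota_{i+2}(E)$ reduces to that of
$\iota_{i+2}(E),\iota_{i+2}(E),\iota_i(E)$. So we may take
$X=\iota_i(x\otimes x')$, $Y=\iota_i(y\otimes y')$, and $Z$ in $\iota_i(E)$
or in $\iota_{i+1}(E)$.

For $Z=\iota_i(z\otimes z')$, the element $[[X,Y],Z]$ is
\[
b'(x',y')\bigl(b(x,z)y-b(y,z)x\bigr)\otimes z'
+b(x,y)\,z\otimes\bigl(b'(x',z')y'-b'(y',z')x'\bigr).
\]
In the cyclic sum the first term cancels the fourth, and the second cancels
the third.

For $Z\in\iota_{i+1}(E)$, put $p=\frac12b(x,y)$ and $T=(t^i_{x,y})_{i+1}$,
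and define $p',T'$ likewise. Then $(yz)x=(p-T)z$ and $(xz)y=(p+T)z$. Hence
$[\ad X,\ad Y]$ acts on $\iota_{i+1}(E)$ as
\[
(p+T)\otimes(p'+T')-(p-T)\otimes(p'-T')=2p'\,T\otimes1+2p\,1\otimes T',
\]
and this is the action of $[X,Y]$. Thus $J=0$.

In characteristic $3$ one must also check that $[X,[X,X]]=0$ for odd $X$. By
the Jacobi identity this element is central, so it suffices to see that the
center is $0$. The center is homogeneous for the evident
$\bZ_2\times\bZ_2$-grading. It meets $\tri(S)\oplus\tri(S')$ trivially,
because $d_i\otimes1+1\otimes d'_i=0$ makes the skew maps $d_i,d'_i$ scalar,
hence zero. If $\iota_i(z)$ is central, then $z$ is orthogonal to $EE$ by the
invariance of $B$, and $EE=E$ by \eqref{eq:comp}.
\end{proof}

\begin{remark}
Let $\varphi$ be an isometric automorphism of $S$ with $\varphi^3=1$, and let
$S_\varphi$ be $S$ with the product $\varphi(x)\varphi^2(y)$. Applying
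$\varphi^i$ to the $i$th copy identifies the products
$S^i\times S^{i+1}\to S^{i+2}$ of $S_\varphi$ with those of $S$. So
$\frg(S_\varphi,S')\cong\frg(S,S')$, as noted in \cite{CE}. Over an
algebraically closed field of characteristic $3$, every symmetric composition
superalgebra is some $S_\varphi$ with $S$ split (\cite[\S34]{KMRT},
\cite[Theorem 4.3]{EO}). Theorem~\ref{th:main} therefore describes all the
new entries after extension of scalars, and its assertions on simplicity hold
for the nonsplit forms too.
\end{remark}

\section{Contragredient Lie superalgebras}

From now on the characteristic is $3$. We recall the definitions from
\cite{Kac77,KacBook}. For an $n\times n$ matrix $A$ over $k$, take a space
$\frh_A$ of dimension $2n-\rank A$, with linearly independent
$h_1,\dots,h_n\in\frh_A$ and linearly independent
$\alpha_1,\dots,\alpha_n\in\frh_A^*$ such that $\alpha_j(h_i)=a_{ij}$. Let
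$\tilde\frg$ be generated by the even abelian algebra $\frh_A$ and by
elements $e_i,f_i$, which are odd exactly for $i\in\tau$, subject to
\[
[e_i,f_j]=\delta_{ij}h_i,\qquad[h,e_i]=\alpha_i(h)e_i,\qquad[h,f_i]=-\alpha_i(h)f_i.
\]
It is $\bZ$-graded, with components of degrees $0,1,-1$ spanned by $\frh_A$,
the $e_i$ and the $f_i$. Then $\frg(A,\tau)=\tilde\frg/\fri$, where $\fri$ is
the largest graded ideal that meets $\frh_A$ trivially. Its center
$\frc=\bigcap\ker\alpha_i$ has dimension $n-\rank A$ and lies in the span of
the $h_i$.

Let $\Lambda$ be a lattice with a positive definite integral scalar product.
Consider a finite dimensional $\Lambda$-graded Lie superalgebra
\[
L=\frh\oplus\bigoplus_{\alpha\in\Phi}L_\alpha,\qquad
0\notin\Phi=-\Phi,\quad\dim L_\alpha=1,
\]
whose degree zero part $\frh$ is even and abelian. Put
$\hat\frh=\Hom(\bZ\Phi,k)$. Call $L$ \emph{Euclidean} if:
\begin{enumerate}
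\item[(E1)] $\frh$ is a subspace of $\hat\frh$, with $[H,X]=\alpha(H)X$ for
$H\in\frh$ and $X\in L_\alpha$;
\item[(E2)] $[L_\alpha,L_{-\alpha}]=kH_\alpha\ne0$ for all $\alpha\in\Phi$;
\item[(E3)] $(\alpha,\alpha)\le4$ and $(\alpha,\beta)\le2$ for all distinct
$\alpha,\beta\in\Phi$.
\end{enumerate}
Replacing $\frh$ by $\hat\frh$ gives a Euclidean Lie superalgebra
$\hat L\supseteq L$.

\begin{lemma}\label{le:acute}
If $\alpha\ne\beta$ are roots of a Euclidean Lie superalgebra and
$(\alpha,\beta)>0$, then $\alpha-\beta$ is a root, and
$[L_{-\beta},L_\alpha]=L_{\alpha-\beta}$,
$[L_\beta,L_{\alpha-\beta}]=L_\alpha$.
\end{lemma}

\begin{proof}
We have $|\alpha+\beta|^2=|\alpha-\beta|^2+4(\alpha,\beta)\ge5$, so
$[L_\beta,L_\alpha]=0$. Therefore
\[
[L_\beta,[L_{-\beta},L_\alpha]]=[H_\beta,L_\alpha]=L_\alpha,
\]
because $(\alpha,\beta)$ is $1$ or $2$, which is not zero in $k$.
\end{proof}

Fix an ordered basis of $\mathbb R\Phi$, of length $n$. The \emph{level} of a
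nonzero vector is the position of its last nonzero coordinate, and the vector
is \emph{positive} if that coordinate is positive. This orders $\bZ\Phi$. For
a subspace $U\subseteq L$, let $\gr U$ be spanned by the highest homogeneous
components of the elements of $U$. Then $\dim\gr U=\dim U$, and $\gr U$ is
stable under every homogeneous operator that preserves $U$. So simplicity and
irreducibility need only be tested on graded subspaces.

\begin{theorem}\label{th:euclid}
Let $L$ be Euclidean, and assume that there are roots of every level
$1,\dots,n$. Let $\pi_j$ be the least positive root of level $j$, let
$A=\bigl((\pi_i,\pi_j)\bigr)$, and let $\tau$ be the set of $j$ for which
$L_{\pi_j}$ is odd. Then
\[
\hat L\cong\frg(A,\tau)/\frc,\qquad
[L,L]=\sum_{\alpha}kH_\alpha\oplus\bigoplus_\alpha L_\alpha\cong\frg'(A,\tau)/\frc.
\]
If $\hat L$ is perfect, then $\frc=0$. If $A$ is indecomposable, then $[L,L]$
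is simple.
\end{theorem}

\begin{proof}
Call a positive root \emph{simple} if it is not a sum of two positive roots.
Every positive root is a sum of simple ones. The difference of two simple
roots is not a root, so distinct simple roots have nonpositive scalar product
by Lemma~\ref{le:acute}. Hence they are linearly independent: if
$v=\sum c_\pi\pi=\sum c'_{\pi'}\pi'$, with disjoint supports and positive
coefficients, then $(v,v)\le0$, so both sums are empty. Each $\pi_j$ is
simple, since otherwise one of its summands would be a smaller positive root
of level $j$. So the simple roots are exactly $\pi_1,\dots,\pi_n$, and they
form a basis of $\bZ\Phi$.

Let $\alpha$ be positive and not simple. As $(\alpha,\alpha)>0$, some $j$ has
$(\alpha,\pi_j)>0$. By Lemma~\ref{le:acute},
$L_\alpha=[L_{\pi_j},L_{\alpha-\pi_j}]$, and the root $\alpha-\pi_j$ is
positive because $\pi_j$ is simple. Negative roots behave in the same way. By
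induction, the spaces $L_{\pm\pi_j}$ generate
$L'=\sum kH_\alpha\oplus\bigoplus L_\alpha$. As $H_\alpha\ne0$, there is a
root $\beta$ with $(\alpha,\beta)\not\equiv0$, and then
$L_\alpha=[H_\beta,L_\alpha]$. Thus $L'=[L,L]=[\hat L,\hat L]$. The
codimension of $L'$ in $\hat L$ is $n-\rank A=\dim\frc$, with the rank taken
over $k$.

Choose $E_j\in L_{\pi_j}$ and $F_j\in L_{-\pi_j}$ with $[E_j,F_j]=H_{\pi_j}$.
Then $[E_i,F_j]=0$ for $i\ne j$. So there is a surjective homomorphism
$\phi:\tilde\frg\to\hat L$ given by
\[
\phi(e_j)=E_j,\qquad\phi(f_j)=F_j,\qquad\pi_j(\phi(h))=\alpha_j(h).
\]
It is graded, if $\hat L$ is graded by height. Its kernel is $\frc$ in degree
$0$ and is zero in degrees $\pm1$. The remaining components of the kernel
therefore form an ideal, which lies in $\fri$. Conversely,
$\gr\phi(\fri)$ is a $\Lambda$-graded ideal with no degree zero part, so it
vanishes by (E2). Hence $\ker\phi=\frc\oplus\fri$, which gives both
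isomorphisms.

Finally, let $I\ne0$ be a graded ideal of $L'$. By (E1) it contains a root
space, and so it contains some $H_\alpha$. This element is nonzero on some
$\pi_j$, so $E_j,F_j\in I$ and $H_{\pi_j}\in I$. If $i\ne j$ and
$(\pi_i,\pi_j)\ne0$, then $(\pi_i,\pi_j)\in\{-1,-2\}$ by (E3), and so
$E_i,F_i\in I$. If $A$ is indecomposable, it follows that $I=L'$.
\end{proof}

\section{The Lie superalgebras in the extended square}

Let $(S,S')$ be a pair in Table~\ref{ta:main} and let $\frg=\frg(S,S')$.
Write $\eta,\eta_a$ in place of $\ep,\ep_a$ for the generators of
$\Lambda_{S'}$. Then $\frg$ is graded by the orthogonal sum
$\Lambda=\Lambda_S\oplus\Lambda_{S'}$, and $B$ has degree $0$. Call the pairs
$(S_1,S_{1,2})$ and $(S_{1,2},S_{1,2})$ \emph{special}.

\subsection{The roots}

If the pair is not special, one of its members is $S_2$, $S_4$, $S_8$ or
$S_{4,2}$. For that member the sets $\Omega_1,\Omega_2,\Omega_3$ and
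$\Delta\cup\{0\}$ are pairwise disjoint. So the degree zero part of $\frg$ is
$\frh=\frh_S\oplus\frh_{S'}$, and the nonzero degrees form the set
\begin{equation}\label{eq:roots}
\Phi=\Delta\cup\Delta'\cup\bigcup_{i=1}^3(\Omega_i+\Omega'_i),
\end{equation}
each with multiplicity one. For the special pairs the grading has to be
refined.

\begin{lemma}\label{le:special}
For a special pair, the grading of $\frg$ refines to a grading by the
orthogonal sum $\Lambda=\Lambda_{S_2}\oplus\Lambda_S\oplus\Lambda_{S'}$, for
which $B$ has degree $0$. The degree zero part is
$\frh=kh\oplus\frh_S\oplus\frh_{S'}$, where $h$ is orthogonal to the other
summands, $B(h,h)=-1$, and $h$ acts as the homomorphism $\delta_i\mapsto1$,
$\ep,\eta\mapsto0$. The nonzero degrees have multiplicity one. They are given
by \eqref{eq:roots} with
\begin{gather*}
\Delta=\emptyset,\qquad\Omega_i=\{\pm\delta_i\},\\
\Delta'=\{\pm2\ep,\pm2\eta,\pm\ep\pm\eta\},\qquad
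\Omega'_1=\{0,\pm\ep\pm\eta\},\qquad\Omega'_2=\Omega'_3=\{\pm\ep,\pm\eta\},
\end{gather*}
where the vectors that involve $\ep$ are omitted if $S=S_1$.
\end{lemma}

\begin{proof}
Both $S$ and $S'$ are supercommutative, so their triality superalgebras are
stable under all permutations of the three components. A triple is determined
by any one of its components (proof of Proposition~\ref{pr:tri}). So the
three components are equal, and $t^i_{x,y}$, $t'^i_{x',y'}$ do not depend on
$i$. It follows that the map $s$ which fixes $\tri(S)\oplus\tri(S')$ and
sends $\iota_i(z)$ to $-\iota_{-i}(z)$ is an isometric automorphism of order
$2$. Together with the parity, it defines a $\bZ_2\times\bZ_2$-grading. With
$\iota_\pm=\iota_1\pm\iota_2$, its components are
\begin{align*}
C_0&=(\tri(S)\oplus\tri(S'))\subo\oplus\iota_-(E\subo),&
C_1&=\iota_3(E\subo)\oplus\iota_+(E\subo),\\
C_2&=(\tri(S)\oplus\tri(S'))\subuno\oplus\iota_-(E\subuno),&
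C_3&=\iota_3(E\subuno)\oplus\iota_+(E\subuno).
\end{align*}

Let $e=1\otimes1$, so that $ez=ze=(-1)^{|z|}z$. Let $h=\iota_-(e)$; then
$B(h,h)=8=-1$. Put $d_z=[\iota_i(e),\iota_i(z)]$. For even $z$ we have
$d_z=0$. For $z=v\otimes1$ we have $d_z=2t^i_{1,v}$ and $d_ze=4z=z$, and
similarly for $z=1\otimes v$. So $z\mapsto d_z$ is a bijection from
$E\subuno$ onto $(\tri(S)\oplus\tri(S'))\subuno$. Even elements of
$\tri(S)\oplus\tri(S')$ kill $e$. Since $2=-1$, the definition of the bracket
gives, for $z\in E$ and $d\in\tri(S)\oplus\tri(S')$,
\[
[h,\iota_3(z)]=-\iota_+(ez),\quad[h,\iota_+(z)]=-\iota_3(ez),\quad
[h,\iota_-(z)]=-d_z,\quad[h,d]=-\iota_-(de).
\]
Thus $\ad h$ is zero on $C_0$. On each of $C_1,C_2,C_3$ it interchanges the
two summands and has square $1$.

Give degree $0$ to $C_0$, and degree $\pm\delta_i$ to the eigenspace
$C_i^\pm$ of $\ad h$ in $C_i$ for the eigenvalue $\pm1$. Eigenvalues add
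under the bracket, so for $\{i,j,l\}=\{1,2,3\}$,
\[
[C_0,C_i^\pm]\subseteq C_i^\pm,\quad[C_i^+,C_i^-]\subseteq C_0,\quad
[C_i^\pm,C_j^\pm]\subseteq C_l^\mp,\quad[C_i^\pm,C_i^\pm]=[C_i^+,C_j^-]=0.
\]
This is a grading by $\Lambda_{S_2}$, compatible with the previous one. The
form $B$ has degree $0$ for it, because $B$ is even and invariant under $s$
and $\ad h$. As $\Lambda_S\oplus\Lambda_{S'}$-graded spaces,
$C_1^\pm\cong E\subo$ and $C_2^\pm\cong C_3^\pm\cong E\subuno$. This gives
the stated degrees.
\end{proof}

For all eleven pairs, the parity of a root is now the parity of its norm.

\begin{proposition}\label{pr:euclid}
Both $\frg$ and $\frg\subo$ are Euclidean, and $[\frg,\frg]=\frg^\circ$.
\end{proposition}

\begin{proof}
(E1) The elements of $\frh$ act as homomorphisms $\Lambda\to k$. Suppose that
$H\in\frh$ kills the even roots. Twice any generator $\ep,\ep_a,\eta,\eta_a$
is an even root, so $H$ kills these generators. If $S=S_2$, each $\delta_i$
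is congruent modulo $\Lambda_{S'}$ to an even root. For a special pair,
$\delta_1$ is an even root and $H$ takes the same value on all $\delta_i$. So
$H=0$.

(E2) Let $\frh^\circ=\frh\cap\frg^\circ$. For every $\lambda\in\Lambda$ we
have $H_\lambda\in\frh^\circ$ and $B(H,H_\lambda)=\lambda(H)$ for
$H\in\frh^\circ$. This is Proposition~\ref{pr:tri}(b), together with
$H_{\delta_i}=-h$ for the special pairs. All root spaces lie in $\frg^\circ$,
so the invariance of $B$ gives
\[
[X,Y]=B(X,Y)H_\alpha\qquad(X\in\frg_\alpha,\ Y\in\frg_{-\alpha}),
\]
and $B$ pairs these two spaces nontrivially. Also $H_\alpha\ne0$: an even
root has norm $2$ or $4$, and an odd root has a coordinate $\pm1$ at one of
the orthonormal generators.

(E3) The sets in Table~\ref{ta:weights} and in Lemma~\ref{le:special}, primed
or not, have the following properties.
\begin{itemize}
\item The elements of $\Delta$ satisfy (E3).
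\item The elements of $\Omega_i$ have norm at most $2$, and distinct ones
have nonpositive scalar product.
\item A vector of norm $2$ lies in at most one $\Omega_i$.
\end{itemize}
So all roots have norm at most $4$. A root in $\Delta$ is orthogonal to
$\Delta'$, and its product with a root in $\Omega_i+\Omega'_i$ is at most
$\sqrt8<3$. The same holds with $\Delta$ and $\Delta'$ exchanged. Suppose
finally that $\mu+\mu'\in\Omega_i+\Omega'_i$ and
$\nu+\nu'\in\Omega_j+\Omega'_j$ have product at least $3$. Then, say,
$(\mu,\nu)=2$ and $(\mu',\nu')>0$. So $\mu=\nu$ has norm $2$, whence $i=j$
and $\mu'=\nu'$.

By (E1), no nonzero element of $\frh^\circ$ is orthogonal to all the
$H_\alpha$. So these span $\frh^\circ$, and $[\frg,\frg]=\frg^\circ$ by the
description of the derived superalgebra in Theorem~\ref{th:euclid}, whose
hypothesis on levels is checked next.
\end{proof}

\subsection{Cartan matrices and simplicity}

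Take as ordered basis the $\ep$'s followed by the $\eta$'s, each in the order
of their indices, except for the four pairs
\begin{align*}
(S_1,S_{1,2})&:\ \delta_1,\eta,\delta_2;&
(S_{1,2},S_{1,2})&:\ \delta_1,\ep,\eta,\delta_2;\\
(S_2,S_{1,2})&:\ \delta_1,\delta_2,\eta;&
(S_2,S_{4,2})&:\ \eta_1,\eta_2,\eta_3,\delta_3,\delta_1.
\end{align*}
The least positive root of each level is read off from \eqref{eq:roots}, and
is listed in Table~\ref{ta:simple}. When it is odd, the least positive even
root of the same level follows it in brackets. For the special pairs there is
no even root of the last level.

\begin{table}[ht]
\small
\[
\begin{array}{ll|l}
S&S'&\pi_1,\dots,\pi_n\\ \hline
S_1&S_{1,2}&\delta_1,\quad2\eta,\quad\delta_2-\eta\\
S_2&S_{1,2}&\delta_1,\quad\delta_2,\quad\eta+\delta_3\ [2\eta]\\
S_4&S_{1,2}&2\ep_1,\quad\ep_2-\ep_1,\quad\ep_3-\ep_2,\quad\eta-\ep_3-\ep_2\ [2\eta]\\
S_8&S_{1,2}&2\ep_1,\quad\ep_2-\ep_1,\quad\ep_3-\ep_2,\quad\ep_4-\ep_3-\ep_2-\ep_1,\quad\eta-\ep_4-\ep_3\ [2\eta]\\
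S_{1,2}&S_{1,2}&\delta_1,\quad2\ep,\quad\eta-\ep-\delta_1,\quad\delta_2-\eta\\ \hline
S_1&S_{4,2}&\eta_1\ [2\eta_1],\quad\eta_2-\eta_1,\quad\eta_3-\eta_2-\eta_1\ [\eta_3-\eta_2]\\
S_2&S_{4,2}&2\eta_1,\quad2\eta_2,\quad\eta_3-\eta_2-\eta_1\ [2\eta_3],\quad\delta_3-\eta_3\ [\delta_3-\eta_2-\eta_1],\quad\delta_1-\eta_3-\eta_2\\
S_4&S_{4,2}&2\ep_1,\quad2\ep_2,\quad2\ep_3,\quad\eta_1-\ep_3-\ep_2\ [2\eta_1],\\
&&\qquad\eta_2-\eta_1-\ep_2-\ep_1,\quad\eta_3-\eta_2-\eta_1\ [\eta_3-\eta_2-\ep_3-\ep_2]\\
S_8&S_{4,2}&2\ep_1,\quad2\ep_2,\quad2\ep_3,\quad\ep_4-\ep_3-\ep_2-\ep_1,\quad\eta_1-\ep_4-\ep_1\ [2\eta_1],\\
&&\qquad\eta_2-\eta_1-\ep_4-\ep_3,\quad\eta_3-\eta_2-\eta_1\ [\eta_3-\eta_2-\ep_4-\ep_1]\\
S_{1,2}&S_{4,2}&\ep\ [2\ep],\quad\eta_1-\ep,\quad\eta_2-\eta_1-\ep\ [\eta_2-\eta_1],\quad\eta_3-\eta_2-\eta_1\ [\eta_3-\eta_2]\\
S_{4,2}&S_{4,2}&2\ep_1,\quad2\ep_2,\quad\ep_3-\ep_2-\ep_1\ [2\ep_3],\quad\eta_1-\ep_3-\ep_2\ [\eta_1-\ep_1],\\
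&&\qquad\eta_2-\eta_1-\ep_3\ [\eta_2-\eta_1-\ep_2-\ep_1],\quad\eta_3-\eta_2-\eta_1\ [\eta_3-\eta_2-\ep_3-\ep_2]
\end{array}
\]
\caption{Simple roots of $\frg$ and of $\frg\subo$}\label{ta:simple}
\end{table}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(ii)}]
The Gram matrices of the $\pi_j$ are those of Table~\ref{ta:main}, and they
are indecomposable. By Theorem~\ref{th:euclid},
$\frg^\circ\cong\frg'(A,\tau)/\frc$ is simple. By
Proposition~\ref{pr:tri}(a), $\frg^\circ=\frg$ unless $S=S_2$, in which case
the codimension is $1$. If the pair is not special, then $\dim\frh=n$, so
$\frg=\hat\frg\cong\frg(A,\tau)/\frc$. If moreover $S\ne S_2$, then
$\hat\frg$ is perfect, so $\frc=0$.
\end{proof}

\subsection{Even and odd parts}

Table~\ref{ta:even} shows the Gram matrices of the even simple roots, and the
greatest odd root $\lambda$. Put $\omega=\lambda$ if the pair is not special,
and $\omega=\eta+\frac12\delta_1$ if it is. For an even simple root $\beta$,
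the number $2(\omega,\beta)/(\beta,\beta)$ is $1$ if its node is underlined,
and $0$ otherwise. In each case $2\omega$ lies in the root lattice of
$\frg\subo$, so $\omega$ defines a linear form on $\frh$. The module
$M(\omega)$ is the irreducible graded quotient of the Verma module of this
linear form.

\begin{table}[ht]
\[
\begin{array}{ll|l|l|l}
S&S'&\text{diagram of }\frg\subo&\text{type}&\lambda\\ \hline
S_1&S_{1,2}&\ul{2_1}\qquad\ul{4_2}&A_1A_1&\eta-\delta_3\\
S_2&S_{1,2}&\ul{2_1}\ed\ul{2_2}\qquad\ul{4_3}&A_2A_1&\eta-\delta_3\\
S_4&S_{1,2}&2_3\ed\ul{2_2}\ed4_1\qquad\ul{4_4}&C_3A_1&\eta+\ep_3+\ep_2\\
S_8&S_{1,2}&4_4\ed4_1\ed2_2\ed\ul{2_3}\qquad\ul{4_5}&F_4A_1&\eta+\ep_4+\ep_3\\
S_{1,2}&S_{1,2}&4_2\ed4_3\ed\ul{2_1}&B_3&\eta-\delta_3\\ \hline
S_1&S_{4,2}&2_3\ed2_2\ed\ul{4_1}&C_3&\eta_1+\eta_2+\eta_3\\
S_2&S_{4,2}&4_1\ed4_4\ed\ul{4_2}\ed4_5\ed4_3&A_5&\eta_2-\delta_2\\
S_4&S_{4,2}&4_3\ed4_6\ed4_2\ed4_5(4_1)\ed\ul{4_4}&D_6&\eta_1+\eta_2+\eta_3\\
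S_8&S_{4,2}&4_7\ed4_1\ed4_4(4_2)\ed4_3\ed4_6\ed\ul{4_5}&E_7&\eta_1+\eta_2+\eta_3\\
S_{1,2}&S_{4,2}&2_4\ed2_3\ed\ul{2_2}\ed4_1&C_4&\eta_1+\eta_2+\eta_3\\
S_{4,2}&S_{4,2}&4_3\ed4_6\ed4_2\ed4_5\ed4_1\ed\ul{2_4}&B_6&\eta_1+\eta_2+\eta_3
\end{array}
\]
\caption{The even parts and the highest odd roots}\label{ta:even}
\end{table}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(iii)}]
The number of even simple roots is $\dim\frh$. So Theorem~\ref{th:euclid}
gives $\frg\subo\cong\frg(A\subo,\emptyset)/\frc$, where $A\subo$ is their
Gram matrix. The Lie algebra of the split adjoint group of the same type is
Euclidean too, with the same Gram matrix and with
$H_\alpha=\frac12(\alpha,\alpha)\alpha^\vee$. Its Cartan subalgebra is the
whole of $\hat\frh$. By the same theorem it is isomorphic to $\frg\subo$. In
characteristic $3$ these Lie algebras are the ones in Table~\ref{ta:main}.

For odd roots, write $\alpha\sim\alpha'$ if $\frg_\alpha$ and
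$\frg_{\alpha'}$ generate the same $\frg\subo$-module. By
Lemma~\ref{le:acute}, $\alpha\sim\alpha-\beta$ whenever $\beta$ is an even
root with $(\alpha,\beta)>0$. It follows that
\begin{equation}\label{eq:sim}
(\alpha,\alpha')>0\quad\Longrightarrow\quad\alpha\sim\alpha'.
\end{equation}
Indeed, if $\alpha\ne\alpha'$, then $\beta=\alpha-\alpha'$ is an even root,
and one of $(\alpha,\beta)$ and $(\alpha',-\beta)$ is positive, since their
sum is $(\beta,\beta)$.

Suppose that the pair is not special. The odd roots in $\Delta'$ are
$\pm\eta$ or $\pm\eta_1\pm\eta_2\pm\eta_3$. They are all equivalent, through
the even roots $2\eta$ or $2\eta_a$. Any odd root outside $\Lambda_S$ has
positive product with one of them. Odd roots inside $\Lambda_S$ occur only if
$S\subuno\ne0$, and then $S'=S_{4,2}$. Such a root has positive product with
some odd $\mu\in\Omega_i$, hence with the odd root
$\mu+\eta_{i+1}+\eta_{i+2}$. By \eqref{eq:sim}, all odd roots are equivalent.
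So $\frg\subuno$ is irreducible, and $\frg\subuno\cong M(\omega)$.

For a special pair, $\frg\subuno$ is the direct sum of two submodules,
according to the sign of the last coordinate. Their roots are $\gamma+\nu$,
with $\nu\in\Omega'_2$, and with $\gamma$ in $\{\delta_2,-\delta_3\}$ or in
$\{-\delta_2,\delta_3\}$ respectively. Two roots of one summand that share
$\gamma$ or $\nu$ have positive product, so both summands are irreducible.
Their highest roots are $\eta-\delta_3$ and $\eta-\delta_2$. Both agree with
$\omega$ on $\frh$, because $-1=\frac12$ in $k$. So
$\frg\subuno\cong M(\omega)^{\oplus2}$.

The dimensions follow by counting the odd roots.
\end{proof}

The concrete descriptions of the odd parts now follow by counting dimensions.
A graded module with a highest weight vector of weight $\omega$ has
$M(\omega)$ as a subquotient, so it is $M(\omega)$ if the dimensions agree.
Let $P_m$ be the natural module of $\frsp_m$, let $\theta\in\bigwedge^2P_m$
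be its invariant bivector, and let $P_m^r$ be the kernel of the contraction
$\bigwedge^rP_m\to\bigwedge^{r-2}P_m$. The modules $M(\omega)$ of
Table~\ref{ta:main} are then:
\begin{itemize}
\item for $\frsp_6$, the modules $P_6^2/k\theta$ and $P_6^3$, of dimensions
$13$ and $14$;
\item for $\frsp_8$, the module $P_8^3/(\theta\wedge P_8)$, of dimension $40$;
\item for $\frso_7$, $\frso_{12}$ and $\frso_{13}$, the spin or half-spin
modules, of dimensions $8$, $32$ and $64$;
\item for $\mathfrak f_4$, the trace zero part of the split Albert algebra
modulo the scalars, of dimension $25$;
\item for $\mathfrak e_7$, the minuscule module of dimension $56$;
\item for $\frpgl_3$, the ideal $\frpsl_3$;
\item for $\frpgl_6$, the space $\bigwedge^3k^6$, on which $X$ acts by its
natural action minus $\frac12\tr X$.
\end{itemize}

\begin{remark}\label{re:corrections}
Two details differ from the May 2006 preprint of \cite{CE}. The $(4,6)$ entry
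of the matrix printed there for $(S_{4,2},S_{4,2})$ is $-1$, whereas the
simple roots listed there give $1$, in agreement with Table~\ref{ta:main}.
Also, the twist by the trace in the last item above is omitted there. It is
invisible on $\frpsl_6$, but without it the weights of $\bigwedge^3k^6$ on
$\frpgl_6$ would not be closed under negation.
\end{remark}

\subsection{Comparison with characteristic $0$}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(iv)}]
Modulo $3$ and up to scaling rows, the diagram $4\ed3\ed2$ gives the matrix
\[
\begin{pmatrix}2&-1&0\\-1&0&1\\0&-1&2\end{pmatrix},
\]
with the middle node odd. Its contragredient Lie superalgebra is
$\frgl(2|2)$. So $\frg(S_1,S_{1,2})\cong\frpsl(2|2)$ by part (ii).

By Kac's classification \cite{Kac77}, the finite dimensional simple complex
Lie superalgebras with reductive even part and nonzero odd part are
$\frsl(m|n)$, $\frpsl(n|n)$, $\frosp(m|2n)$, $P(n)$, $Q(n)$,
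$D(2,1;\alpha)$, $F(4)$ and $G(3)$. Of the other ten types in
Table~\ref{ta:even}, only five occur as the semisimple type of their even
parts. They are $C_3$, with odd dimension $6$ or $12$; $C_4$, with $8$ or
$16$; $A_5$, with $12$, $35$ or $36$; $A_2A_1$, with $12$; and $C_3A_1$, with
$18$. The corresponding dimensions in Table~\ref{ta:main} are $14$, $40$,
$20$, $14$ and $26$.
\end{proof}

Together with Theorem~\ref{th:Lie}, this completes the proof of
Theorem~\ref{th:main}.

\end{document}
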